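# Deciding Fault Tolerance for Distributed Systems with Unbounded Weak Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under weak recovery a node restarts without its state, and only an incarnation number separates it from its past. A system masks such failures when it is weakly bisimilar to its specification. We prove that this property is decidable for finite-control systems over lossy networks and finite-state specifications. No bound is placed on crashes, on incarnation numbers, or on messages in transit, and the largest bisimulation has a computable finite description. The result holds for the calculus DπFR of Fabbretti, Lanese and Stefani. It also holds when nodes exchange crash vectors, as diskless recovery protocols do, although the states of such systems are not well-quasi-ordered by embedding. With crash vectors the problem has no multiply-recursive algorithm, and it becomes undecidable if a node may forget a single entry of its vector.

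## 1. Introduction

**Goal and motivations.** Fabbretti, Lanese and Stefani [FLS25] introduced DπFR, a distributed π-calculus in which a crashed location restarts with a new incarnation number and nothing else. They express fault tolerance as weak bisimilarity between an implementation and an ideal system, and establish it by hand for a server that suffers one crash. They close by asking how bisimulations can be kept small when crashes and recoveries recur without bound. They also ask for richer ways of managing knowledge about incarnations, such as epidemic protocols.

We answer the first question by an algorithm, for a class of systems that includes such an epidemic mechanism. The algorithm handles the following features together.

1. *Unbounded recovery.* Locations may crash and restart any number of times, losing all they know.
2. *Unbounded asynchrony.* Any number of messages, from any past incarnations, may be in transit and arrive in any order.
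3. *Crash vectors.* A message may carry the latest incarnation that its sender knows for every location. A receiver can thus reject a reply because a third party has seen its author restart [MPSS17].
4. *Branching behavior.* We decide weak bisimilarity, which also detects a service that has silently become unable to answer.

The closest theories compare as follows.

| | [FH07] | [FLS25] | [AJ96, KS06] | [LB22] | Here |
|---|---|---|---|---|---|
| Unbounded incarnations or timestamps | no | yes | no | yes | yes |
| Vectors of them exchanged | no | no | no | yes | yes |
| Knowledge of them lost in crashes | no | yes | no | no | yes |
| Weak bisimilarity | yes | yes | yes | no | yes |
| Decision procedure | no | no | yes | yes | yes |

**Approach and contributions.** A *finite-control* system uses finitely many names and does not treat incarnation numbers as data. It runs boundedly many reliable threads, together with any number of *volatile* threads, which can be lost like messages. A *pattern* of a system is obtained by deleting some messages and volatile threads, and keeping only the relative order of each location's incarnation numbers, including zero and the latest. Its size is the number of messages and volatile threads left.

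**Theorem 1.1 (Main Theorem).** *Let $S$ be a finite-control system and $F$ a finite labelled transition system.*

1. *It is decidable whether $S$ is weakly bisimilar to a given state of $F$.*
2. *One can compute a number $K$ and a finite table that tells, for every system $T$ reachable from $S$, which states of $F$ are weakly bisimilar to $T$, given only the patterns of $T$ of size at most $K$.*

Part 2 gives a finite bisimulation proof for every correct system in the class. Section 6 shows that no multiply-recursive algorithm exists. It also shows that each of three extensions is undecidable: fresh names, incarnation numbers as data, and erasing one entry of a crash vector. A crash, which erases all of a node's knowledge at once, preserves decidability.

The usual method for lossy systems needs a well-quasi-order on states, and the natural order has infinite antichains here. Our proof has three steps instead.

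1. We compute backwards with *demands*: partial orders of future receptions, ordered by the flow of knowledge. Demands are well-quasi-ordered.
2. Demands can say that a message is acceptable, but not that it is stale. We recover this negative information by coloring incarnation numbers.
3. Boolean combinations of patterns are then effectively closed under weak predecessors, and this decides bisimilarity.

Message loss and the finiteness of the specification are hypotheses of the theorem. Protocols with further unbounded data, such as Paxos ballots, are outside its scope.

**Organization.** Section 2 gives an example and Section 3 the calculus. Section 4 proves the main theorem, Section 5 applies it, and Section 6 establishes its limits. Section 7 discusses related work. The appendices contain the two deferred proofs.

## 2. Recovery Loops: Motivating Example

Write $P^\circ$ for a volatile process. For a channel $e$ used nowhere else, let

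$$\ast P \;=\; \bar e \mid\ !e.(P^\circ \mid \bar e).$$

This process launches $P$ again and again. On the location $\odot$, which never fails, the process

$$\ast\,\mathsf{create}\ n_i.(R_i \mid \mathsf{kill}^\circ)$$

is a failure and recovery loop. Location $n_i$ may crash at any time and is then restarted with code $R_i$.

Suppose that $n_1,n_2,n_3$ are replicas, and that a writer retransmits a value until two of them acknowledge it. The following kind of execution motivates crash vectors [MPSS17]. Replica $n_1$ stores the value, acknowledges it, and crashes. It recovers from $n_2$ and $n_3$, which have not seen the value. Then $n_2$ stores the value and acknowledges it. The writer now has two acknowledgements for a value held by one replica.

With crash vectors, $n_2$ has learned that $n_1$ is in its second incarnation, and its acknowledgement says so. The acknowledgement of $n_1$ comes from the first incarnation, so the writer refuses to count the two together.

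Vectors also make the state space complicated. Let $n_1$ and $n_2$ restart in turn, each learning the other's incarnation and then sending a message. The network can accumulate messages whose vectors, restricted to these two locations, are

$$(1,1),\ (2,1),\ (2,2),\ (3,2),\ \dots,\ (j,j).$$

Send the first and last on special channels. Two messages share an entry exactly when they are consecutive, so they form a path with marked ends. No such state is a pattern of a longer one. Hence the reachable states contain an infinite antichain.

## 3. The Calculus

### 3.1 Names and Notations

We fix finite sets of channels and locations, with a distinguished location $\odot$. A *vector* maps locations to $\mathbb N$. Vectors are ordered pointwise, and $\vee$ is the pointwise maximum.

Some channels form the *interface*. They carry no data and are observed at $\odot$; finite data can be encoded in their names. All other channels and locations are private.

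### 3.2 Syntax

Processes are given by

$$\begin{aligned}
P,Q ::={}& \mathbf 0 \ \big|\ \bar x\langle\tilde u\rangle.P \ \big|\ x(\tilde v).P \ \big|\ !x(\tilde v).P \ \big|\ (P\mid Q) \ \big|\ \mathsf{if}\ u=v\ \mathsf{then}\ P\ \mathsf{else}\ Q\\
\big|\ & \mathsf{spawn}\ n.P \ \big|\ \mathsf{forget}\ n.P \ \big|\ \mathsf{kill} \ \big|\ \mathsf{create}\ n.P \ \big|\ \mathsf{link}\ n.P \ \big|\ \mathsf{unlink}\ n.P\\
\big|\ & P^\circ \ \big|\ \mathsf{post}\ n.\bar x\langle\tilde u\rangle.P \ \big|\ \mathsf{gather}(J).P \ \big|\ \mathsf{gather}^{+}(J).P
\end{aligned}$$

where $J$ is a nonempty list $x_1(\tilde v_1),\dots,x_p(\tilde v_p)$ of inputs. Values are channels and locations, and processes are closed and well-sorted. The first two lines are DπFR without dynamic name creation and without the primitive $\mathsf{node}$, which turns an incarnation number into a value. The third line adds volatile processes and crash vectors.

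A *system* $\Delta\triangleright N$ consists of a network $\Delta$ and a finite multiset $N$ of:

- *threads* $[P]^n_\lambda$, running on incarnation $\lambda$ of $n$;
- *spawning messages* $\langle(m,\kappa):P\rangle^n_\lambda$, sent by that incarnation to $m\neq n$;
- *stamped messages* $\langle m:\bar x\langle\tilde u\rangle\rangle^n_c$, sent by $n$ to $m$ with vector $c$.

The network $\Delta=(\mathcal A,\mathcal L,\mathcal V,\mathcal C)$ has four components. Location $n$ is alive if $\mathcal A(n)>0$, its latest incarnation is $|\mathcal A(n)|$, and $\mathcal A(\odot)=1$. The symmetric relation $\mathcal L$ lists the links. The vector $\mathcal V(n)$ is the view of $n$, as in DπFR, and the vector $\mathcal C(n)$ is its crash vector.

Every number attributed to $n$ anywhere in a system is at most $|\mathcal A(n)|$, and $\mathcal C(n)(n)=|\mathcal A(n)|$. We discard threads $[\mathbf 0]$ and threads of dead incarnations.

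### 3.3 Reduction Semantics

A thread on incarnation $\lambda$ of $n$ has the following silent steps, taken from [FLS25].

- A parallel composition forks, a conditional selects a branch, and $!x(\tilde v).P$ unfolds to $x(\tilde v).(P\mid\ !x(\tilde v).P)$. An output and an input on the same location synchronize.
- $\mathsf{link}\ m$ adds the link between $n$ and $m$ if it is absent, and $\mathsf{unlink}\ m$ removes it if it is present. Otherwise they wait.
- $\mathsf{forget}\ m$ sets $\mathcal V(n)(m)$ to $0$, unless $m=n$.
- $\mathsf{kill}$ sets $\mathcal A(n)$ to $-\lambda$, provided $n\ne\odot$.
- $\mathsf{create}\ m.P$ disappears if $m$ is alive. Otherwise it sets $\mathcal A(m)$ to $\kappa=|\mathcal A(m)|+1$ and becomes $[P]^m_\kappa$. The view of $m$ is reset to $1$ at $\odot$ and $0$ elsewhere.
- $\mathsf{spawn}\ m.P$ continues as $P$ if $m=n$. Otherwise it becomes $\langle(m,\mathcal V(n)(m)):P\rangle^n_\lambda$ if $n$ and $m$ are linked. If they are not, it disappears and sets $\mathcal V(n)(m)$ to $0$.

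A message $\langle(m,\kappa):P\rangle^n_\lambda$ can be *delivered* if $m$ is alive and linked to $n$, $\kappa\in\{0,\mathcal A(m)\}$, and $\mathcal V(m)(n)\le\lambda$. It becomes a thread $P$ on $m$ and sets $\mathcal V(m)(n)$ to $\lambda$.

**Crash vectors.** Creating incarnation $\kappa$ of $m$ resets $\mathcal C(m)$ to $\kappa$ at $m$ and $0$ elsewhere. A $\mathsf{post}$ on $n$ emits a stamped message with vector $\mathcal C(n)$.

A $\mathsf{gather}$ on $m$ consumes $p$ distinct stamped messages addressed to $m$, on the channels $x_1,\dots,x_p$, and binds their values. Let their senders be $n_l$, each equal or linked to $m$, and their vectors $c_l$. Put $c=\mathcal C(m)\vee c_1\vee\dots\vee c_p$. The step requires

$$c_l(n_l)=c(n_l)\qquad(1\le l\le p),$$

and sets $\mathcal C(m)$ to $c$. Thus no participant knows that any sender has been superseded. This renders the crash-consistent quorums of [MPSS17] as one atomic step. The variant $\mathsf{gather}^+$ also requires $c_l(m)=\mathcal A(m)$ for all $l$: every sender knew the receiver's current incarnation.

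**Losses.** A thread $[P^\circ]$ has all the steps of $[P]$. Any message or volatile thread may silently disappear. A spawning message from $n$ to $m$ may also *fail*, disappearing and setting $\mathcal V(n)(m)$ to $0$. In [FLS25] failure needs a cause, such as a broken link. We allow it at any time, to model transient link failures.

**Observations.** A thread on $\odot$ may fire a prefix $x$ or $\bar x$ on an interface channel, with that visible label. All other steps have label $\tau$. We write $\overset{\tau}{\Rightarrow}$ for zero or more silent steps. For visible $\alpha$, we write $\overset{\alpha}{\Rightarrow}$ for an $\alpha$-step with silent steps before and after. *Weak bisimilarity* $\approx$ is the largest symmetric relation such that, whenever $S\approx R$ and $S\overset{\alpha}{\Rightarrow}S'$, there is $R'$ with $R\overset{\alpha}{\Rightarrow}R'$ and $S'\approx R'$.

**Definition 3.1 (Finite Control).** A system is *finite-control* if, for some $b$, every system reachable from it has at most $b$ non-volatile threads.

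Mailboxes and pending requests may be unbounded, as volatile threads. The algorithm does not need to be given $b$.

## 4. A Decidable Behavioral Theory

### 4.1 Vector Machines

We first isolate the operations that systems perform on incarnation numbers.

**Definition 4.1 (Vector Machine).** A *vector machine* has finite sets of control points, clocks, registers and tags. Each tag $a$ has an *owner* $o(a)$, which is a clock. Vectors are indexed by clocks.

A *state* $(q,t,\rho,B)$ consists of a control point $q$, a vector $t$ of clock values, a vector $\rho(r)\le t$ for each register $r$, and a finite multiset $B$ of *messages* $(a,u)$ with $u\le t$. The *stamp* of $(a,u)$ is $u(o(a))$.

There are finitely many rules. A rule leads from one control point to another, has a label, and atomically executes a finite list of the following operations.

| Operation | Effect |
|---|---|
| $\mathrm{tick}(s)$ | Increment $t(s)$. |
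| $\mathrm{zero}(r)$ | Set $\rho(r)$ to $0$. |
| $\mathrm{join}(r,r')$ | Set $\rho(r)$ to $\rho(r)\vee\rho(r')$. |
| $\mathrm{learn}(r,s)$ | Set $\rho(r)(s)$ to $t(s)$. |
| $\mathrm{send}(a,r)$ | Add $(a,u)$, where $u$ is $\rho(r)$ with entry $o(a)$ replaced by $t(o(a))$. |
| $\mathrm{recv}(r;a_1,\dots,a_p)$ | Remove distinct messages $(a_l,u_l)$ such that $v=\rho(r)\vee\bigvee_l u_l$ satisfies $v(o(a_l))=u_l(o(a_l))$ for all $l$. Set $\rho(r)$ to $v$. |
| $\mathrm{rename}(h)$ | Apply an owner-preserving partial map $h$ to all tags, deleting the messages on which it is undefined. |

In addition, any message can be lost in a $\tau$-step.

**Proposition 4.2 (Translation).** *Given a system $S$ and a number $b$, one can construct a vector machine, an initial state, and a control point $\mathit{overflow}$ that is unreachable exactly when $b$ is a bound for $S$. In that case a computable map sends each system reachable from $S$ to a strongly bisimilar state. It turns messages and volatile threads into messages, and incarnation numbers into entries of vectors.*

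The construction is in Appendix A.

### 4.2 Demands

Consider posets labelled by a finite alphabet. A *lifting map* $f:M\rightharpoonup D$ is a label-preserving partial map such that

$$f(x)<w \ \text{ implies that } f(y)=w \text{ for some } y>x.$$

A surjective lifting map is a *model* of $D$ in $M$. We write $D\preceq M$ if one exists. Models compose, so $\preceq$ is a quasi-order.

**Theorem 4.3.** *Finite posets labelled by a fixed finite alphabet are well-quasi-ordered by $\preceq$: every infinite sequence has $D_i\preceq D_j$ for some $i<j$.*

Up to presentation, this order is an embedding introduced by Moser and Schett for acyclic term graphs. They state the corresponding theorem [MS16], so we claim no novelty for the statement. Their proof chooses a minimal bad sequence of rooted graphs and applies minimality to the graphs left after deleting the root. Those graphs may have several roots with shared descendants, and we were unable to justify this step. Appendix B therefore gives an independent proof.

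Fix a machine, and let $p\ge1$ bound the arities of its receptions.

**Definition 4.4 (Demand).** A *demand* is a finite poset with two kinds of nodes. Each register labels exactly one node, and that node is minimal. Every other node is labelled by a list of at most $p$ *slots*, possibly empty. A slot is a tag, which may be *flagged*.

A state *meets* the demand if distinct messages of $B$ can be assigned to all slots so that:

- **(D1)** A slot with tag $a$ gets a message with tag $a$. If the slot is flagged, the stamp is $t(o(a))$.
- **(D2)** If $x\le y$, $u$ is a vector of $x$, and $(a,w)$ is assigned to a slot of $y$, then $u(o(a))\le w(o(a))$.

Here the vector of a register node $r$ is $\rho(r)$, and the vectors of any other node are those of its assigned messages. We write $[\![q,d]\!]$ for the set of states with control point $q$ that meet $d$.

A node stands for a future reception, and $x<y$ says that knowledge acquired at $x$ will reach $y$.

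**Lemma 4.5 (Entailment).** *If $d\preceq e$ are demands, then $[\![q,e]\!]\subseteq[\![q,d]\!]$.*

*Proof.* Take a model $f:e\rightharpoonup d$ and an assignment for $e$. The map $f$ fixes register nodes, since their labels are unique. For slot $l$ of a node $y$ of $d$, consider the messages in slot $l$ of the nodes of $f^{-1}(y)$, and choose one with greatest stamp. Distinct slots get distinct messages, and (D1) holds.

Let $x\le y$ in $d$, and let $u$ be a vector of $x$. It is a vector of some $x'\in f^{-1}(x)$, and there is $y'\ge x'$ with $f(y')=y$. By (D2) for $e$, the vector $u$ satisfies the required inequality against each slot of $y'$. The corresponding slot of $y$ has the same tag and a stamp at least as great. This gives (D2) for $d$. ∎

**Lemma 4.6 (Predecessors).** *Given an operation and a demand $d$, one can compute finitely many demands such that a state can execute the operation and then meet $d$ if and only if it meets one of them.*

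*Proof.* We use two facts. A join satisfies an inequality in (D2) exactly when all its arguments do. Also, an entry equal to $t(s)$ is at most a stamp owned by $s$ exactly when that stamp is $t(s)$.

- $\mathrm{tick}(s)$. Afterwards no stamp owned by $s$ is current. Return nothing if $d$ has a flagged slot owned by $s$, and return $d$ otherwise.
- $\mathrm{zero}(r)$. The constraints from $r$ hold trivially. Make $r$ isolated.
- $\mathrm{join}(r,r')$. Put $r'$ below every node strictly above $r$.
- $\mathrm{learn}(r,s)$. Flag every slot owned by $s$ in the nodes above $r$.
- $\mathrm{rename}(h)$. Replace the tag of each slot by a preimage under $h$, in all possible ways.
- $\mathrm{recv}(r;a_1,\dots,a_p)$. Insert a node $x$ with unflagged slots $a_1,\dots,a_p$, above $r$ and below every node that was strictly above $r$. The instances $r\le x$ and $x\le x$ of (D2) express the guard. The instances from $r$ and $x$ to higher nodes express the constraints on the new value of $r$. Distinctness says that the consumed messages are not used again.
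- $\mathrm{send}(a,r)$. Return $d$, for the case in which the new message is not assigned. Return one more demand for each slot with tag $a$, say in node $x$, for the case in which the message is assigned there. Its stamp is $t(o(a))$, so all constraints on that stamp hold, and we delete the slot. The constraints from its vector remain. To express them, put $r$ below every $y\ge x$, and flag all slots owned by $o(a)$ in those nodes. ∎

**Proposition 4.7 (Backward Reachability).** *Given a finite union $\mathcal X$ of sets $[\![q,d]\!]$, the set of states that can reach $\mathcal X$ is a computable finite union of such sets.*

*Proof.* Start with the pairs $(q,d)$ defining $\mathcal X$. Repeatedly compute their predecessors under each rule, applying Lemma 4.6 to its operations in reverse order. Keep a new pair $(q,e)$ only if no pair $(q,d)$ with $d\preceq e$ has been kept. By Lemma 4.5, discarded pairs contribute no new states. Losses contribute none either, because each $[\![q,d]\!]$ is closed under adding messages.

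There are finitely many control points and node labels. By Theorem 4.3, only finitely many pairs can be kept. ∎

In particular, we can compute the states that can reach a given control point with a given multiset of tags present. The demand has one isolated node for each occurrence of a tag, and isolated register nodes.

### 4.3 Exact Patterns

Two states are *isomorphic* if one is obtained from the other by renumbering, for each clock, the values that occur. The renumbering must be strictly increasing and fix $0$. Isomorphism is a strong bisimulation, since operations only compare values, take maxima, and create a new greatest value. For each $K$, the states with at most $K$ messages fall into finitely many isomorphism classes, which can be listed.

A *substate* is obtained by deleting messages. The *cone* ${\uparrow}\gamma$ consists of the states that have a substate isomorphic to $\gamma$. We put ${\uparrow}\mathcal X=\bigcup_{\gamma\in\mathcal X}{\uparrow}\gamma$.

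Let $\langle\alpha\rangle\mathcal X$ be the set of states with an $\overset{\alpha}{\Rightarrow}$-successor in $\mathcal X$. We also allow $\alpha=\star$, meaning any sequence of steps.

**Proposition 4.8 (Finite Basis).** *For every state $\gamma$ and every $\alpha$, the set $\langle\alpha\rangle{\uparrow}\gamma$ is a computable finite union of cones.*

*Proof.* Renumber $\gamma$ so that, for each clock $s$, its values together with $0$ are exactly $0,2,\dots,2k_s$. Its clock value is then $2k_s$. A *coloring* of a state with clock vector $t$ is a family of nondecreasing maps

$$\chi_s:\{0,\dots,t(s)\}\to\{0,\dots,2k_s\}$$

such that $\chi_s(0)=0$ and every even color has at most one preimage.

Build a *colored machine*. Its control points also record the colors of the clocks and registers. Its tags also record the color of the message's vector, with owners unchanged. Since $\chi(u\vee v)=\chi(u)\vee\chi(v)$, every operation other than a tick can update these records. A tick guesses the new color of its clock. This must be at least the old color, and strictly greater if the old color is even. Finally, add to the control a finite automaton that checks that the labels of the run form an $\alpha$-move.

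Write $\delta^\chi$ for a state $\delta$ annotated by a coloring $\chi$, with the automaton in its initial state. The runs from $\delta^\chi$ correspond exactly to the runs from $\delta$, together with an extension of $\chi$ to the final clock values.

Let $\mathcal Y$ consist of the colored states in which:

- the automaton accepts;
- the original control point is that of $\gamma$;
- the recorded colors of the clocks and registers equal their values in $\gamma$;
- for each message $(a,u)$ of $\gamma$, counted with multiplicity, there is a message with colored tag $(a,u)$.

We claim that

$$\delta\in\langle\alpha\rangle{\uparrow}\gamma\iff \delta^\chi\text{ can reach }\mathcal Y\text{ for some coloring }\chi.\tag{1}$$

Suppose a run reaches $\mathcal Y$. The messages required by $\mathcal Y$ determine a substate all of whose values have even colors. The coloring is strictly increasing on these values, so it is an isomorphism onto $\gamma$. Conversely, suppose a run ends in ${\uparrow}\gamma$. The isomorphism from its substate onto $\gamma$ extends to a coloring, by giving intermediate values the intermediate odd colors. Restrict this coloring to the initial clock values. This proves (1).

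Membership in $\mathcal Y$ depends only on the control point and on the presence of tags. Proposition 4.7 therefore describes the states that reach $\mathcal Y$ by finitely many demands. Let $K$ be the largest number of slots in one of them, or $0$ if there is none.

A state has finitely many colorings, so (1) makes membership in $\langle\alpha\rangle{\uparrow}\gamma$ decidable. If $\delta$ is a member, keep only the messages assigned to the slots of a demand met by $\delta^\chi$. With the same $\chi$, this gives a member with at most $K$ messages. The set is also closed under isomorphism, and under adding messages, since these can be lost first. It is thus the union of the cones of its members with at most $K$ messages. These can be listed up to isomorphism. ∎

Call a set of states *local* if it is a finite Boolean combination of cones. Membership in a local set is decidable.

**Proposition 4.9 (Closure).** *If $\mathcal X$ is local, then $\langle\alpha\rangle\mathcal X$ is effectively local.*

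*Proof.* Let $\mathcal X$ be built from ${\uparrow}\gamma_1,\dots,{\uparrow}\gamma_m$, and let $K$ be the total number of messages in the $\gamma_l$. Given $\delta\in\mathcal X$, choose one witnessing substate for each of these cones that contains $\delta$, and keep only the messages of the witnesses. The result lies in exactly the same cones as $\delta$. It therefore belongs to $\mathcal X$, and it has at most $K$ messages.

So ${\uparrow}\mathcal X$ is a computable finite union of cones. A weak move can end with losses, whence $\langle\alpha\rangle\mathcal X=\langle\alpha\rangle{\uparrow}\mathcal X$. Apply Proposition 4.8 to each cone. ∎

### 4.4 Deciding Weak Bisimilarity

The last step uses the characterization of finite-state behavior due to Jančar, Kučera and Mayr [JKM01], whose short proof we include.

**Theorem 4.10.** *For a vector machine and a state $f$ of a finite labelled transition system $F$, the set $\{\gamma:\gamma\approx f\}$ is effectively local.*

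*Proof.* Work in the disjoint union of the two transition systems. Let $\approx_0$ relate all states. Let $\approx_{j+1}$ relate two states when every weak move of either is matched by the other, with results related by $\approx_j$. These are decreasing equivalence relations containing $\approx$.

Let $\mathcal X_{j,f}$ be the set of machine states $\gamma$ with $\gamma\approx_j f$. With $\alpha$ ranging over $\tau$ and the finitely many visible labels,

$$\mathcal X_{j+1,f}=\bigcap_\alpha\Bigg(\bigcap_{f\overset{\alpha}{\Rightarrow}g}\langle\alpha\rangle\mathcal X_{j,g}\ \cap\ \neg\langle\alpha\rangle\,\neg\bigcup_{f\overset{\alpha}{\Rightarrow}g}\mathcal X_{j,g}\Bigg).$$

By Proposition 4.9 all these sets are effectively local. Compute $j$ such that $\approx_j$ and $\approx_{j+1}$ agree on $F$. We claim that

$$\{\gamma:\gamma\approx f\}=\mathcal X_{j+1,f}\ \cap\ \neg\langle\star\rangle\,\neg\bigcup_{g\in F}\mathcal X_{j+1,g}.\tag{2}$$

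The inclusion from left to right is immediate. For the converse, let $\gamma$ belong to the right-hand side. A weak move of $\gamma$ or of $f$ can be matched so that the results satisfy $\gamma'\approx_j f'$. Since $\gamma'$ is reachable from $\gamma$, we have $\gamma'\approx_{j+1}g$ for some $g\in F$. Then $g\approx_j f'$, hence $g\approx_{j+1}f'$, and so $\gamma'\approx_{j+1}f'$. The second condition in (2) passes from $\gamma$ to $\gamma'$. Thus the right-hand sides of (2) define a weak bisimulation. ∎

*Proof of Theorem 1.1.* Try $b=1,2,\dots$, using Proposition 4.7 to test whether $\mathit{overflow}$ is reachable. This finds a bound, because $S$ is finite-control. Apply Theorem 4.10 to the resulting machine and to every state of $F$. Testing the image of $S$ for membership gives part 1.

Let $K$ bound the number of messages in the states defining the cones used. The patterns of size at most $K$ of a system determine which of these cones contain its image. The computed Boolean combinations therefore give the table of part 2. ∎

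## 5. The Decision Procedure in Action

Proposition 4.9 also decides properties for which no complete specification is available.

**Corollary 5.1 (Model Checking).** *For finite-control systems, every formula built from $\mathit{true}$, Boolean connectives, and the modalities $\langle\alpha\rangle$ and $\langle\star\rangle$ is decidable.*

For example, $\neg\langle\star\rangle\neg\langle\star\rangle\langle\overline{\mathit{ready}}\rangle\mathit{true}$ says that, after any history of failures, the service can become ready again.

Francalanza and Hennessy [FH07] study tolerance up to a given number of faults. Such a budget can be modelled by volatile tokens, one of which must be consumed before each crash. We can check all budgets at once.

**Corollary 5.2 (Cutoff).** *Let $S_j$ be $S$ with $j$ additional copies of a volatile thread, and suppose that a given $b$ bounds every $S_j$. For a finite-state specification $f$, one can compute $K$ such that, for all $j\ge K$, $S_j\approx f$ if and only if $S_K\approx f$.*

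*Proof.* All the $S_j$ translate to states of one machine. Take $K$ as in the proof of Theorem 1.1. For $j\ge K$, these states have the same substates with at most $K$ messages. ∎

For safety properties the bound on threads is unnecessary.

**Corollary 5.3 (Safety).** *For any system of Section 3, it is decidable whether some visible trace belongs to a given regular language.*

*Proof.* In Appendix A, represent all threads as messages. The machine may now lose reliable threads. This adds no traces, because the system can leave those threads idle instead. Take the product with an automaton for the language and apply Proposition 4.7. ∎

## 6. Limits of Decidability

Our reductions run a finite flowchart with one migrating thread, the *token*. Initially all locations are alive and pairwise linked, and each crash vector is zero outside its own entry.

Each edge leaving a point $q$ of the flowchart is a receiver $!q.P$ on $\odot$. Its body ends by returning to $\odot$ and emitting $\bar q'$, where $q'$ is the edge's target. We use the macros

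$$\mathsf{go}\ n.P=\mathsf{forget}\ n.\mathsf{spawn}\ n.P,\qquad
\mathsf{restart}\ n.P=\mathsf{forget}\ n.(\mathsf{spawn}\ n.\mathsf{kill}\mid\mathsf{create}\ n.P).$$

The first moves the token without affecting crash vectors. The second runs $P$ in a new incarnation of $n$, because the creation succeeds only after the kill. Either may lose the token, which just stops the simulation.

The number of non-volatile threads is bounded. The final point of the flowchart emits the only visible action, $\overline{\mathit{err}}$. Hence the system is weakly bisimilar to an inert state exactly when that point is unreachable.

**Theorem 6.1 (Lower Bound).** *The problem of Theorem 1.1(1) cannot be decided in multiply-recursive time. Nor is there a multiply-recursive bound, in the size of a system, on the number of restarts needed to expose a violation of an inert specification.*

*Proof.* A lossy channel system is a finite automaton with FIFO queues that may lose letters. Its control-state reachability problem has no multiply-recursive algorithm [CS08].

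Represent each queue by two locations $w$ and $r$, and each letter by a channel. Implement sending $a$ by $\mathsf{restart}\ w.\mathsf{post}\ r.\bar a$, and receiving $a$ by $\mathsf{go}\ r.\mathsf{gather}(a)$.

Successive messages come from strictly increasing incarnations of $w$. The queue consists of those from incarnations above $\mathcal C(r)(w)$, in that order. Receiving one consumes it and makes all earlier ones permanently stale. This is a reception preceded by losses. The two systems therefore reach the same control points.

The reduction is polynomial and uses one restart for each letter sent. A multiply-recursive bound on restarts would bound the queue lengths that need to be explored, contradicting [CS08]. ∎

Let $\mathsf{erase}\ n.P$, executed on $m\ne n$, set $\mathcal C(m)(n)$ to $0$. This is the analogue of $\mathsf{forget}$ for crash vectors.

**Theorem 6.2 (Undecidability).** *For systems with boundedly many non-volatile threads, weak bisimilarity to an inert state becomes undecidable after adding any one of: (i) $\mathsf{erase}$; (ii) name creation $\nu x.P$; (iii) the primitive $\mathsf{node}$ of DπFR, with incarnation numbers as values.*

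*Proof.* Control-state reachability is undecidable for automata with two stacks. It suffices to implement a stack whose operations can always proceed correctly, and otherwise only block.

(i) Use three locations $m,n_0,n_1$ for each stack. The flowchart remembers the parity $i$ of the height $h$. Let $j=1-i$. We maintain the following invariant, with $\lambda_0=0$.

- The element at height $l$, unless lost, is a stamped message to $m$ from incarnation $\lambda_l$ of $n_{l\bmod2}$. Its channel records its letter and this parity.
- The vector of that message has entry $\lambda_{l-1}$ for the other of $n_0,n_1$.
- We have $\lambda_l<\lambda_{l+2}$ whenever $l+2\le h$.
- We have $\mathcal C(m)(n_i)=\lambda_h$ and $\mathcal C(m)(n_j)=0$.

To push $a$, with auxiliary channels $y$ and $z$, execute

$$\begin{aligned}
&\mathsf{restart}\ n_j.\ \mathsf{go}\ m.\ \mathsf{post}\ n_j.\bar y.\ \mathsf{go}\ n_j.\ \mathsf{gather}(y).\\
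&\mathsf{post}\ m.\bar a_j.\ \mathsf{post}\ m.\bar z.\ \mathsf{go}\ m.\ \mathsf{gather}(z).\ \mathsf{erase}\ n_i.
\end{aligned}$$

The new incarnation of $n_j$ learns $\lambda_h$ through $y$ and posts the new element. Then $m$ learns $\lambda_{h+1}$ through $z$ and erases $\lambda_h$. The invariant is restored.

To pop $a$, execute $\mathsf{go}\ m.\ \mathsf{gather}(a_i).\ \mathsf{erase}\ n_i$. Every element sent by $n_i$ other than the top is stale. So the reception succeeds only if the top is present and has letter $a$. It teaches $m$ the number $\lambda_{h-1}$, and the erasure restores the invariant.

(ii) and (iii). The token carries a pointer $u$ to the top of each stack. To push $a$, it obtains a new value $u'$, leaves a volatile output $\bar c\langle u',a,u\rangle$ on $\odot$, and continues with $u'$. The value is a fresh name in (ii), and the incarnation number of a fixed location that has just been restarted in (iii). To pop $a$, it receives a triple on $c$ and blocks unless the first two components are $u$ and $a$. It continues with the third component as its pointer. ∎

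## 7. Related Work and Conclusion

The calculus and the problem come from [FLS25], which builds on the theory of node and link failures in [FH08]. Francalanza and Hennessy [FH07] give bisimulation techniques for fault tolerance without recovery. These works provide proof methods, not decision procedures. We use their operational ideas but none of their theorems. Crash vectors and crash-consistent quorums are due to Michael, Ports, Sharma and Szekeres [MPSS17].

Backward saturation is the standard method for well-structured systems [AJ96, FS01], and it supports comparison with finite specifications [KS06]. Those results rely on a well-quasi-order of states. Data nets [LNO+08] obtain one by giving each token a single ordered datum, whereas our messages carry vectors. Without losses, weak bisimilarity with a finite system is undecidable already for Petri nets [JEM99].

The closest decidability result is that of Lahav and Boker [LB22] for safety under causally consistent shared memory. We owe to their *potentials* the idea of ordering future receptions instead of histories. In their setting reads do not consume writes, threads never lose their knowledge, and potentials are sets of words. Consumption and crashes lead us to arbitrary posets, and Section 4.3 passes from safety to branching behavior. Under release/acquire, where a new timestamp need not be the greatest, even reachability is undecidable [AAAK19]; see also [KP26].

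The choice of greatest stamps in Lemma 4.5 follows the principle behind max-closed constraints [JC95]. Besides the order of [MS16], Appendix B uses Nash-Williams' minimal bad sequences [NW63], and adapts Fraïssé's ages and Pouzet's kernels of relational structures (see [PT13]).

We have shown that finite-control systems admit finite, computable bisimulation proofs under unbounded weak recovery, even when they exchange crash vectors. The exact complexity remains open, since our termination proof gives no useful upper bound. We also leave open branching bisimilarity, and restricted forms of dynamic name creation.

## References

- [AAAK19] P. A. Abdulla, J. Arora, M. F. Atig, S. Krishna. Verification of programs under the release-acquire semantics. *PLDI*, 2019.
- [AJ96] P. A. Abdulla, B. Jonsson. Verifying programs with unreliable channels. *Inf. Comput.* 127(2), 1996.
- [CS08] P. Chambart, Ph. Schnoebelen. The ordinal recursive complexity of lossy channel systems. *LICS*, 2008.
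- [FH07] A. Francalanza, M. Hennessy. A theory for observational fault tolerance. *J. Log. Algebr. Program.* 73, 2007.
- [FH08] A. Francalanza, M. Hennessy. A theory of system behaviour in the presence of node and link failure. *Inf. Comput.* 206(6), 2008.
- [FLS25] G. Fabbretti, I. Lanese, J.-B. Stefani. A behavioral theory for distributed systems with weak recovery. *Log. Methods Comput. Sci.* 21(3), 2025. arXiv:2406.12574.
- [FS01] A. Finkel, Ph. Schnoebelen. Well-structured transition systems everywhere! *Theor. Comput. Sci.* 256, 2001.
- [JC95] P. Jeavons, M. Cooper. Tractable constraints on ordered domains. *Artif. Intell.* 79(2), 1995.
- [JEM99] P. Jančar, J. Esparza, F. Moller. Petri nets and regular processes. *J. Comput. Syst. Sci.* 59(3), 1999.
- [JKM01] P. Jančar, A. Kučera, R. Mayr. Deciding bisimulation-like equivalences with finite-state processes. *Theor. Comput. Sci.* 258, 2001.
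- [KP26] G. Kobus Conrado, A. Pavlogiannis. On the decidability of verification under release/acquire. arXiv:2604.13683, 2026.
- [KS06] A. Kučera, Ph. Schnoebelen. A general approach to comparing infinite-state systems with their finite-state specifications. *Theor. Comput. Sci.* 358, 2006.
- [LB22] O. Lahav, U. Boker. What's decidable about causally consistent shared memory? *ACM TOPLAS* 44(2), 2022.
- [LNO+08] R. Lazić, T. Newcomb, J. Ouaknine, A. W. Roscoe, J. Worrell. Nets with tokens which carry data. *Fundam. Inform.* 88(3), 2008.
- [MPSS17] E. Michael, D. R. K. Ports, N. Kr. Sharma, A. Szekeres. Recovering shared objects without stable storage. *DISC*, 2017.
- [MS16] G. Moser, M. A. Schett. Kruskal's tree theorem for acyclic term graphs. *TERMGRAPH*, 2016. arXiv:1609.03642.
- [NW63] C. St. J. A. Nash-Williams. On well-quasi-ordering finite trees. *Proc. Cambridge Philos. Soc.* 59, 1963.
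- [PT13] M. Pouzet, N. M. Thiéry. Some relational structures with polynomial growth and their associated algebras I. *Electron. J. Combin.* 20(2), 2013.

## Appendix A. From Systems to Machines: Proof

We prove Proposition 4.2. Every process that arises from $S$ is a closed instance of a subterm of $S$, or of a subterm of the unfolding of a replicated input of $S$. There are finitely many such processes, up to renaming bound variables.

There is one clock for each location, with $t(n)=|\mathcal A(n)|$. The *status* of a number attributed to $n$ is *zero* if it is $0$, *current* if it is positive and equals $t(n)$, and *old* otherwise. With the order zero < old < current, the status of a maximum is the maximum of the statuses.

The control point records the live locations, the links, the at most $b$ non-volatile threads, and the statuses of all entries of $\mathcal V$ and $\mathcal C$. Register $c_n$ holds $\mathcal C(n)$. Register $v_{n,m}$ holds $\mathcal V(n)(m)$ at entry $m$ and zero elsewhere. A scratch register $z$ is zeroed after each use. The rest of the system is represented by messages.

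| Object | Tag records | Owner | Vector |
|---|---|---|---|
| $[P^\circ]^n_\lambda$ | $n,P$ | $\odot$ | $1$ at $\odot$, else $0$ |
| $\langle(m,\kappa):P\rangle^n_\lambda$ | $n,m,P$, statuses of $\kappa,\lambda$ | $n$ | $\lambda$ at $n$, else $0$ |
| $\langle m:\bar x\langle\tilde u\rangle\rangle^n_c$ | $n,m,x,\tilde u$, statuses of $c$ | $n$ | $c$ |

Each step of the system becomes one rule. A volatile thread or spawning message is added by $\mathrm{send}(a,z)$. It is removed by $\mathrm{recv}(z;a)$, whose guard always holds. Tests of liveness, links and statuses use only the control point and the tags. These include the test $\kappa\in\{0,\mathcal A(m)\}$ and the extra test of $\mathsf{gather}^+$. The remaining effects are as follows.

- Delivery from $n$ to $m$ is $\mathrm{recv}(v_{m,n};a)$. This checks $\mathcal V(m)(n)\le\lambda$ and sets that entry to $\lambda$.
- Clearing $\mathcal V(n)(m)$ is $\mathrm{zero}(v_{n,m})$.
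- Posting on $n$ is $\mathrm{send}(a,c_n)$, and gathering on $m$ is $\mathrm{recv}(c_m;a_1,\dots,a_p)$.
- Killing $n$ removes its threads from the control point and, by a partial renaming, from the messages.
- Creating $m$ ticks its clock. Every status *current* concerning $m$ becomes *old*, in the control point and, by renaming, in the tags. The registers of $m$ are zeroed, and then $\mathrm{learn}(c_m,m)$ and $\mathrm{learn}(v_{m,\odot},\odot)$ are executed.

In every case the new statuses are determined by the old control point and the tags consumed. Losses correspond to losses. A step that would exceed the bound $b$ goes to $\mathit{overflow}$, as does the initial state if $S$ already exceeds it.

Until an overflow, the steps of a system and of its image correspond in both directions, with the same labels. Both assertions follow. ∎

## Appendix B. Well-Quasi-Ordering Posets: Proof

We prove Theorem 4.3. All posets are labelled by a finite alphabet $\Gamma$. In this appendix $P,Q$ denote finite posets, possibly empty, and $M,N$ arbitrary posets. We write ${\uparrow}v=\{w:w\ge v\}$, and $a\cdot Q$ for $Q$ with a new least element labelled $a$.

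Lifting maps compose. Lifting maps into $P$ that agree on their common domain have a lifting map as their union. The image of a lifting map is upward closed, and a lifting map into an upward closed subset of $P$ is a lifting map into $P$. A map *avoids* a set if it is undefined there.

### B.1 Essential Points

Let $T(P)$ be the set of nonempty chains $v_1<\dots<v_l$ of $P$. A *copy* of $P$ in $M$ is a map $g:T(P)\to M$ such that:

- $g(\sigma)$ has the label of the last element of $\sigma$;
- $g(\sigma)<g(\sigma w)$ whenever the chain $\sigma w$ extends $\sigma$ by one element;
- chains with the same image have the same last element.

A copy yields a model, sending $g(\sigma)$ to the last element of $\sigma$.

Copies can be lifted. Given a model $f:M\rightharpoonup Q$ and a copy $g$ of $P$ in $Q$, there is a copy $g'$ in $M$ with $f\circ g'=g$. Choose $g'(\sigma)$ by induction on the length of $\sigma$, using surjectivity for length one and the lifting property afterwards.

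Apply this to the copy of a poset in itself that sends each chain to its last element. It follows that every lifting map into $P$ restricts to one with the same image and at most $2^{|P|}$ points. Thus, for fixed $P$, the existence of a lifting map with a given image is a first-order property. It remains so if finitely many parameters must be avoided, or must take prescribed values where defined.

Let $\operatorname{Age}(M)=\{P:P\preceq M\}$. Any two members are $\preceq$ a common finite subposet of $M$. For $P\in\operatorname{Age}(M)$, let $E_P(M)$ be the finite set of points that lie in the image of every copy of $P$. If $P\preceq P'$, then $E_P(M)\subseteq E_{P'}(M)$. The set of *essential points* is $E(M)=\bigcup_P E_P(M)$.

For fixed $P$, define

$$\mu_M(x)=\min_g|g^{-1}(x)|,\qquad \|M\|=\sum_x\mu_M(x)\le|T(P)|,$$

where $g$ ranges over the copies of $P$ in $M$. The support of $\mu_M$ is $E_P(M)$.

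**Lemma B.1.**

1. *Let $P\preceq Q$ and let $f:M\rightharpoonup Q$ be a model. Then $\|M\|\le\|Q\|$. If equality holds, $f$ maps $E_P(M)$ onto $E_P(Q)$.*
2. *If $M$ and $N$ have the same age, then $|E_P(M)|=|E_P(N)|$ for all $P$ in it. Hence $E(M)$ is finite if and only if $E(N)$ is.*
3. *Deleting finitely many points outside $E(M)$ does not change the age.*

*Proof.* (1) Lifted copies lie in the domain of $f$, so $E_P(M)$ does too. For $v\in Q$, choose a copy $g$ attaining $\mu_Q(v)$ and lift it to $g'$. Then

$$\sum_{f(x)=v}\mu_M(x)\le\sum_{f(x)=v}|g'^{-1}(x)|=\mu_Q(v).$$

Sum over $v$. Equality of the totals forces equality for each $v$, which gives the assertion about supports.

(2) Take a copy of $P$ in $N$. For each point $x$ of its image, take a further copy attaining $\mu_N(x)$. The union $Q$ of all these images is finite, contains $E_P(N)$, and has $\mu_Q=\mu_N$ on $Q$. Since $Q\preceq M$, part 1 gives $\|M\|\le\|Q\|=\|N\|$. By symmetry these are equalities. Part 1 now gives $|E_P(M)|\ge|E_P(N)|$, and symmetry gives equality. The last assertion follows because the sets $E_P$ form a directed family.

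(3) If $x\notin E(M)$, then $M-x$ has the same age as $M$. Clearly $E_P(M)\subseteq E_P(M-x)$, and part 2 makes this an equality. So $E(M-x)=E(M)$, and we can repeat. ∎

### B.2 Tame Families

A *family* is an indexed collection $(P_i)_{i\in I}$ together with an ultrafilter $\mathcal U$ on $I$. "Almost all" refers to $\mathcal U$. Let $M$ be the ultraproduct, taken to be empty if almost all factors are empty. Represent each $h\in M$ by points $h_i\in P_i$, defined for almost all $i$.

We use Łoś's theorem: a first-order formula holds in $M$ exactly when it holds in almost all $P_i$. In particular, $P\in\operatorname{Age}(M)$ exactly when $P\preceq P_i$ for almost all $i$.

Let $H\subseteq M$ be finite. A lifting map $f:M\rightharpoonup P_i$ *respects* $H$ if $f(h)=h_i$ for every $h\in H$ in its domain. A point $v\in P_i$ is *$H$-free* if, for every finite $S\subseteq M\setminus H$, some lifting map $M\rightharpoonup P_i$ respects $H$, avoids $S$, and has $v$ in its image.

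The family is *tame* if there is a finite $H$ such that, for almost all $i$, all points of $P_i$ are $H$-free.

**Lemma B.2.** *If $(P_i)$ is tame, then $P_i\in\operatorname{Age}(M)$ for almost all $i$, the set $E(M)$ is finite, and $(a\cdot P_i)$ is tame for every $a\in\Gamma$.*

*Proof.* Suppose all points of $P_i$ are $H$-free, and let $S\subseteq M\setminus H$ be finite. Choose successively, for each point, a lifting map with finite domain that has the point in its image and respects $H$. Require it to avoid $S$ and the earlier domains outside $H$. The union of these maps is a model of $P_i$ that respects $H$ and avoids $S$.

Every member of $\operatorname{Age}(M)$ is $\preceq$ such a $P_i$, so $E(M)\subseteq H$. For the last assertion, add the new root to $H$ and extend each of these models by sending root to root. ∎

**Lemma B.3.** *If $P_i\in\operatorname{Age}(M)$ for almost all $i$ and $E(M)$ is finite, then $(P_i)$ is tame.*

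*Proof.* Put $H=E(M)$, and choose $P$ with $H=E_P(M)$. By Łoś's theorem, for almost all $i$ we have $P\preceq P_i$ and $\|P_i\|=\|M\|$, and $h\mapsto h_i$ is a bijection from $H$ onto $E_P(P_i)$. For such $i$, Lemma B.1(1) shows that every model $f:M\rightharpoonup P_i$ *induces* a permutation $\pi$ of $H$, defined by $f(h)=(\pi h)_i$.

There are finitely many permutations of $H$. So the set of induced permutations is the same nonempty set $G$ for almost all $i$. Call these indices *typical*, and fix a typical $i$.

By Łoś's theorem there is a typical $j$ such that, for every $\pi\in G$, some model $g_\pi:P_j\rightharpoonup P_i$ satisfies $g_\pi(h_j)=(\pi h)_i$ on $H$. Composing these with models of $P_j$ in $M$ shows that $G$ is closed under composition. Hence $G$ is a group.

Let $S\subseteq M\setminus H$ be finite. By Lemma B.1(3), some model of $P_j$ avoids $S$. It induces some $\pi\in G$. Its composition with $g_{\pi^{-1}}$ is a model of $P_i$ that avoids $S$ and respects $H$. ∎

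The next lemma passes from one root to arbitrarily many roots with shared descendants.

**Lemma B.4 (Union).** *Let $\mathcal R$ be a class of finite posets in which every family is tame. Suppose that every $P_i$ is a union of sets ${\uparrow}v$ belonging to $\mathcal R$. Then $(P_i)$ is tame.*

*Proof.* Suppose not. Every point above an $H$-free point is $H$-free. So, for each finite $H\subseteq M$ and almost all $i$, there is a point $v_{H,i}\in P_i$ that is not $H$-free and has $R_{H,i}={\uparrow}v_{H,i}$ in $\mathcal R$.

Choose an ultrafilter $\mathcal U'$ on the finite subsets of $M$ that contains $\{H:H\supseteq H_0\}$ for every finite $H_0$. Define an ultrafilter $\mathcal W$ on pairs $(H,i)$ by

$$Z\in\mathcal W\iff\{H:\{i:(H,i)\in Z\}\in\mathcal U\}\in\mathcal U'.$$

The family $(R_{H,i})$ is defined $\mathcal W$-almost everywhere and is tame. Let $N$ be its ultraproduct, and let the finite set $K\subseteq N$ witness tameness.

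Let $M^*$ be the $\mathcal W$-ultraproduct whose factor at $(H,i)$ is $P_i$. Then $N$ is a subposet of $M^*$. We also regard $M$ as a subposet of $M^*$, through representatives that do not depend on $H$. By Łoś's theorem, $M$ and $M^*$ satisfy the same first-order formulas with parameters in $M$.

Put $C=K\cap M$. For $\mathcal W$-almost all $(H,i)$:

- $C\subseteq H$;
- all points of $R_{H,i}$ are $K$-free;
- each $c\in C$, as an element of $N$, is represented at $(H,i)$ by $c_i$.

Fix such a pair, and let $S\subseteq M\setminus H$ be finite. The set $S'=(S\cup H)\setminus C$ is finite and disjoint from $K$. Hence some lifting map $N\rightharpoonup R_{H,i}$ respects $K$, avoids $S'\cap N$, and has $v_{H,i}$ in its image.

This is also a lifting map $M^*\rightharpoonup P_i$ that avoids $S'$, sends each $c\in C$ in its domain to $c_i$, and has $v_{H,i}$ in its image. The existence of such a map is first-order with parameters in $M$. So there is one from $M$.

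That map avoids $S$. It respects $H$, because it respects $C$ and avoids $H\setminus C$. Since $S$ was arbitrary, $v_{H,i}$ is $H$-free, a contradiction. ∎

**Lemma B.5.** *If a class $\mathcal D$ of finite posets is downward closed and well-quasi-ordered under $\preceq$, then every family in $\mathcal D$ is tame.*

*Proof.* The downward closed subclasses of $\mathcal D$ are well-founded under inclusion. We use induction on $\mathcal G=\operatorname{Age}(M)\subseteq\mathcal D$.

The class $\mathcal D\setminus\mathcal G$ has a finite basis, and each element of the basis is $\not\preceq P_i$ for almost all $i$. So almost all $P_i$ belong to $\mathcal G$, and we may assume that all do. By Lemma B.3 it remains to show that $E(M)$ is finite. Define

$$\Gamma_0=\{a: a\cdot Q\in\mathcal G\text{ for all }Q\in\mathcal G\},\qquad
\mathcal R=\{a\cdot Q\in\mathcal G: a\notin\Gamma_0\}.$$

A family in $\mathcal R$ has, almost everywhere, the form $(a\cdot Q_j)$ for one letter $a\notin\Gamma_0$. The age of the ultraproduct of $(Q_j)$ is contained in $\{Q:a\cdot Q\in\mathcal G\}$, a proper downward closed subclass of $\mathcal G$. By induction and Lemma B.2, every family in $\mathcal R$ is tame.

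Let $P_i^+$ be the union of the sets ${\uparrow}v\subseteq P_i$ for which the label of $v$ is outside $\Gamma_0$. By Lemma B.4, the family $(P_i^+)$ is tame. Let $M^+\subseteq M$ be its ultraproduct. By Lemma B.2, $E(M^+)$ is finite and $P_i^+\preceq M^+$ for almost all $i$.

Form $N$ by placing below all of $M^+$ a chain of order type $\omega$, labelled by $\Gamma_0$, in which each letter of $\Gamma_0$ occurs infinitely often. If $\Gamma_0$ is empty, add nothing. We claim that $\operatorname{Age}(N)=\mathcal G$.

A finite subposet of $N$ has the form $a_1\cdot\ldots\cdot a_l\cdot Q$, with all $a_k\in\Gamma_0$ and $Q\subseteq M^+$. It belongs to $\mathcal G$ by the definition of $\Gamma_0$. Conversely, every member of $\mathcal G$ is $\preceq P_i$ for some $i$ with $P_i^+\preceq M^+$. Extend a model of $P_i^+$ by mapping points of the new chain, in order, onto a linear extension of $P_i\setminus P_i^+$. This is a model of $P_i$ in $N$, and the claim follows.

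Deleting a point of the chain, or a point of $M^+\setminus E(M^+)$, leaves a model of each poset $a_1\cdot\ldots\cdot a_l\cdot Q$ as above. Hence $E(N)\subseteq E(M^+)$ is finite. By Lemma B.1(2), so is $E(M)$. ∎

### B.3 Proof of Theorem 4.3

Call an infinite sequence *bad* if no term is $\preceq$ a later one. Suppose a bad sequence exists. Choose a bad sequence $P_0,P_1,\dots$ in which each $P_n$ has the least possible size, given the preceding terms. Let

$$\mathcal D=\{Q: Q\preceq P_n\text{ and }|Q|<|P_n|\text{ for some }n\}.$$

This class is downward closed, since models are surjective.

It is also well-quasi-ordered. Otherwise, take a bad sequence $Q_0,Q_1,\dots$ in $\mathcal D$, with witnessing indices $n_0,n_1,\dots$, and choose $l$ with $n_l$ least. The sequence

$$P_0,\dots,P_{n_l-1},Q_l,Q_{l+1},\dots$$

is bad, because $P_m\preceq Q_k$ with $m<n_l$ would give $P_m\preceq P_{n_k}$ with $m<n_k$. This contradicts the choice of $P_{n_l}$.

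By Lemmas B.5 and B.2, every family in $\mathcal R=\{a\cdot Q:a\in\Gamma,\ Q\in\mathcal D\}$ is tame. Every set ${\uparrow}v\subseteq P_n$ belongs to $\mathcal R$. So, by Lemma B.4, the family $(P_n)$ is tame for a nonprincipal ultrafilter on $\mathbb N$.

By Lemma B.2, some $P_m$ belongs to the age of its ultraproduct. Then $P_m\preceq P_n$ for almost all $n$, and in particular for some $n>m$. This contradicts badness. ∎
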